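# Sybil-proof transaction propagation beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Dobzinski, Oren and Zohar showed how to pay selfish miners to relay a transaction without creating fake identities, provided the network is a forest of complete trees and all miners have equal power. They left open other networks, in particular random regular graphs, and unequal power. We answer both questions under iterated elimination of dominated strategies, with worst-case total payment $1+\varepsilon$, where $1$ is the unavoidable fee. On every strongly connected network, the number of initial recipients is polynomial in the diameter and the local power imbalance. On random $d$-regular graphs with $d\ge4$, a constant number suffices. The main tool is the direct referral reward of Chen, Wang, Yu and Zhang.

## 1. Introduction

A buyer sends a transaction to a few *seeds* in a peer-to-peer network. One informed node, chosen with probability proportional to its processing power, authorizes the transaction and must be paid at least $1$. Relaying creates competitors, so relays must be paid too. But paying relays invites them to insert fake identities (*Sybils*) into the signed chain of referrals. We want a cheap reward scheme under which rational nodes relay fully and create no Sybils.

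### Previous results

Babaioff, Dobzinski, Oren and Zohar [1] proved that this cannot be achieved in dominant strategies. They achieved it under iterated elimination of weakly dominated strategies for $t$ complete $b$-ary trees of height $H$, with $b\ge3$ and equal powers. They obtain two guarantees:

- With $t\ge2H+13$ seeds, the payment is $2$.
- With $t\ge15$ seeds, the payment is at most $3$ in expectation and $2+\log_bH$ in the worst case, and a $(t-7)/t$ fraction of the nodes is reached.

They write: "A challenging open question is to consider other types of networks, for example random $d$-regular graphs." They also ask about unequal processing power.

Ersoy et al. [3] propose a geometric fee split for 2-connected networks with unequal powers. They give a threshold condition for forwarding and appeal to competing paths to deter Sybil relays, but do not prove dominance solvability.

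Chen and Li [4] prove a dominance result for a market mechanism on complete trees. Beyond trees they obtain a Nash equilibrium, robust to certain coalitions, when every node has three "good friends" (a shortest-path condition). They note that their dominance results do not extend, and they leave random networks open.

Zheng et al. [5] treat general graphs in a different model, where the sponsor sees the whole reported network. To my knowledge, no previous work gives iterated-dominance guarantees for this problem beyond trees.

### New results

Throughout, $0<\varepsilon\le1$. Section 2 defines when the game is *solvable*. Solvability implies that some order of iterated weak dominance leaves only the honest outcome, and that every order of a more cautious elimination does so. Payment bounds hold for every chain, on or off the equilibrium path.

Write $w_v>0$ for the power of node $v$, $w(A)$ for the total power of a set $A$, and $B(A,r)$ for the set of nodes within distance $r$ from $A$.

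**Theorem 1 (every network).** Let $G$ be any strongly connected directed graph of diameter at most $H$, with any powers. Put $\Lambda=\max_{v\to u}w(B(v,1))/w_u$. One can compute in polynomial time a set of $O(\Lambda H^3/\varepsilon)$ seeds for which the pure direct referral scheme is solvable, reaches every node, and pays at most $1+\varepsilon$. Moreover, a profile with the honest outcome survives every order of iterated weak dominance.

**Theorem 2 (random regular graphs).** Fix $d\ge3$, $\kappa\ge1$ and $\varepsilon$. Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, with seeds chosen independently of $G$. With probability $1-o(1)$, the following hold simultaneously for all powers in $[1,\kappa]$.

- **(a)** If $d\ge4$ and $\kappa<(d-1)(d-2)/d$, a scheme with $O_{d,\kappa,\varepsilon}(1)$ seeds is solvable, pays at most $1+\varepsilon$, and reaches a $1-\varepsilon$ fraction of the nodes and of the power.
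- **(b)** For all $d$ and $\kappa$, the pure direct referral scheme with $(\log n)^{O(1)}$ seeds is solvable, pays at most $1+\varepsilon$, and reaches every node.

The schemes depend only on $n,d,\kappa,\varepsilon$.

Part (a) includes equal powers for every $d\ge4$. This corresponds to the range $b=d-1\ge3$ of [1]. We also improve the payment in the original setting.

**Theorem 3 (trees).** On a forest of complete $b$-ary trees of equal height, with $b\ge3$ and powers in $[1,\kappa]$, $\kappa<b-1$, there is a solvable scheme that reaches every node and pays at most $1+\varepsilon$, provided the number of trees exceeds a constant depending only on $b,\kappa,\varepsilon$.

Finally, Proposition 7 shows that some networks of maximum degree $3$ require $\Omega(H/\varepsilon)$ seeds. So a polynomial dependence on $H$ in Theorem 1 is unavoidable.

### The idea

For query networks, Chen, Wang, Yu and Zhang [2] select a shortest chain and concentrate the reward on its last node and that node's *direct referrer*. Only one Sybil can be the direct referrer, and the reward falls with depth.

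We show that this fall can also pay for the competition that relaying creates. Removing one Sybil earns a fixed increment and extends the transaction's reach by at most one layer. This is profitable whenever the seeds are already guaranteed to reach much more.

Theorem 2(a) adds small commissions for all relays, together with a boundary argument showing that removing a Sybil captures enough territory from rival chains. The bottom-up elimination order, the commissions, and the use of two simultaneous schemes come from [1]. Geometric commissions appear in [3].

## 2. The model

We use the game of [1], extended to nodes that may receive several chains. An undirected edge counts as two arcs.

**Relaying.** A *voucher* has a seed set $S$ and a horizon $H$. It travels along signed chains whose successive identities have *ranks* $H,H-1,\dots$. Only nonnegative ranks are valid, and seeds have rank $H$.

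A node $v$ of rank $M$ makes each out-neighbour $u$ an *offer* $\sigma_v(M,u)\in\{-1,\dots,M-1\}$. Offering $k\ge0$ means relaying after inserting $M-1-k$ Sybils, so that $v$ owns the identities of ranks $k+1,\dots,M$. Offering $-1$ means withholding. As in [1], a node conditions its action on the length of its chain.

Each node keeps a shortest chain offered to it, breaking ties uniformly and independently. Thus a non-seed $u$ has rank
$$\tau(u)=\max\big(\{-1\}\cup\{\sigma_v(\tau(v),u):v\to u,\ \tau(v)\ge0\}\big).\tag{1}$$
These equations have a unique solution, determined from rank $H$ downwards. A node is a *holder* if $\tau(u)\ge0$. Its *candidates* $P(u)$ are the in-neighbours that offer it $\tau(u)$.

**Winning.** Let $W$ be the total power of the holders. Holder $y$ wins with probability $w_y/W$ and may append Sybils before redeeming its chain. A node's utility is its expected payment. We write it as $N/W$, where $N=\sum_yw_y\,\mathbb E[\text{its payment}\mid y\text{ wins}]$.

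The *outcome* consists of the ranks, the candidate sets, and the numbers of Sybils that holders append on winning. The *honest* strategy always offers $M-1$ and appends nothing.

**Two vouchers.** Theorem 2(a) uses a *global* voucher and then a *local* one. Local offers may also depend on a node's global rank. A node competes if it holds either voucher, and the winner redeems all vouchers it holds.

**Rewards.** A voucher has parameters $\delta>0$ and $\beta_0,\dots,\beta_H\ge0$. Put
$$x_j=(j+1)\delta,\qquad a_j=\sum_{i=0}^j(x_i+\beta_i).$$
The winner receives the fee $1$ once. In addition, if a redeemed chain ends at rank $j$:

- its last identity receives $a_j$;
- the identity of rank $j+1$, if any, receives the *direct referral reward* $x_j$;
- every identity of rank $i>j$ receives the *commission* $\beta_i$.

A voucher therefore costs at most $a_H$. The *pure direct referral scheme* has all $\beta_i=0$ and $\delta=2\varepsilon/((H+1)(H+2))$, so $a_H=\varepsilon$.

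**Solution concept.** A strategy *firmly dominates* another if, against each remaining profile of the other players, it gives either the same outcome or strictly greater utility. The game is *solvable* if successively deleting strategies that are firmly dominated by other remaining strategies can leave only the honest profile.

This is a special case of the nice dominance of Marx and Swinkels [6], with removal of duplicates allowed. The proof of part (a) below follows the method of Apt [7].

**Lemma 4.** In a solvable game:

- **(a)** Every maximal sequence of firm deletions leaves one profile, and it has the honest outcome.
- **(b)** The honest profile is a Nash equilibrium.
- **(c)** Some order of iterated weak dominance retains the honest profile and leaves only profiles with the honest outcome.

*Proof.* (a) Firm dominance is transitive and persists when strategies are deleted. So any two available deletions can be performed in either order, unless the two strategies firmly dominate each other. In that case they are outcome-equivalent, and the two deletions give the same game up to renaming. Induction on the number of strategies shows that the final game is unique up to renaming.

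(b) Against honest opponents, each deleted strategy does no better than the strategy that eliminated it.

(c) Let $Z^0\supset Z^1\supset\cdots$ be the solving sequence. We maintain a weak-dominance reduction $T\supseteq Z^k$ in which each strategy is outcome-equivalent, against $T$, to one in $Z^k$.

Suppose the next step deletes $\sigma$ in favour of $\sigma'$. Replacing the opponents' strategies one at a time by their equivalents shows that $\sigma'$ also firmly dominates $\sigma$ against $T$. If the two are equivalent, keep $T$. Otherwise $\sigma'$ weakly dominates $\sigma$ and all its equivalents, and we delete those outside $Z^{k+1}$. At the end, every profile in $T$ has the honest outcome. ∎

A winner of rank $M$ who extends its chain to rank $j<M$ collects $a_j+x_j+\sum_{j<i\le M}\beta_i<a_M$ from that voucher. So appending Sybils on winning is firmly dominated. We always delete those strategies first.

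## 3. One elimination step

For $-1\le m\le H-1$, let $\Sigma_m$ consist of the strategies satisfying
$$\sigma_v(M,u)\ge\min(m,M-1)\quad\text{for all }M,u.$$
The set $\Sigma_{-1}$ contains all relaying strategies, and $\Sigma_{H-1}$ contains only the honest one.

For a strategy in $\Sigma_{m-1}$, its *raise* replaces every offer $m-1$ made at a rank $M>m$ by the offer $m$. The raise lies in $\Sigma_m$. To prove solvability, it suffices to show for each $m=0,\dots,H-1$ that raising is firmly dominant when everyone plays in $\Sigma_{m-1}$.

Fix such a profile. Nodes of rank at most $m$ relay honestly, and nodes of higher rank offer at least $m-1$. Hence
$$\tau(y)\ge\min(\tau(z),m)-\operatorname{dist}(z,y)\quad\text{for all }y,z.\tag{2}$$
In particular, every node of $B(S,m)$ is a holder.

Let one node $v$ raise, and use primes for the resulting quantities. If $\tau(v)\le m$, nothing changes. So assume $M=\tau(v)>m$, and define
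$$F=\{u:v\to u,\ \tau(u)=m-1\},\qquad X=\{y:m-\operatorname{dist}(F,y)>\tau(y)\}.$$
Every out-neighbour of $v$ outside $F$ has rank at least $m$. Put $X_0=\{y\in X:\tau(y)=-1\}$ and $X_1=X\setminus X_0$.

**Lemma 5.**

1. We have $F\subseteq X$, and $\tau(y)=m-1-\operatorname{dist}(F,y)$ on $X$. Every shortest path from $F$ to a node of $X$ lies in $X$.
2. We have $\tau'=\tau+1$ on $X$ and $\tau'=\tau$ elsewhere. Thus $X_0$ is the set of new holders.
3. We have $P'(y)=\{v\}$ on $F$ and $P'(y)\subseteq X$ on $X\setminus F$. Outside $X$, all old candidates remain with the same offers, and every new candidate either lies in $X$ or is $v$ offering $m$.
4. The direct referral part of $v$'s numerator $N$ increases by at least $\delta w(F)$. It increases strictly whenever the outcome changes.

*Proof.* The inclusion $F\subseteq X$ is immediate, and the formula for $\tau$ follows from (2). If $z\notin X$ lies on a shortest path from $F$ to $y$, then $\tau(z)\ge m-\operatorname{dist}(F,z)$. By (2), $\tau(y)\ge m-\operatorname{dist}(F,y)$, so $y\notin X$. This proves part 1.

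We check that $\tilde\tau(y)=\max(\tau(y),m-\operatorname{dist}(F,y))$ solves (1) for the new profile. Only two kinds of offer change, and both increase:

- Node $v$ offers $m$ in place of $m-1$.
- A node $z\in X$ has new rank at most $m$, so it honestly offers $m-\operatorname{dist}(F,z)-1$.

No such offer to $y$ exceeds $\tilde\tau(y)$. Each $y\in X$ does receive $\tilde\tau(y)$, either from $v$ or from its predecessor on a shortest path from $F$. This proves parts 2 and 3.

For $u\in F$, the contribution of $u$ to $v$'s referral income rises from at most $w_ux_{m-1}$ to $w_ux_m$, where $x_{-1}=0$. Any other out-neighbour has rank at least $m$. Nodes of $X$ offer less than $m$, so its candidate set can change only by gaining $v$. If $F=\emptyset$, such a gain is the only way the outcome can change. This proves part 4. ∎

## 4. Arbitrary networks

Use the pure direct referral scheme and put $\gamma=\delta/(3\Lambda)$. A node $v$ is paid only when it or an out-neighbour wins. So $N\le2w(B(v,1))\le2\Lambda w_u$ for each out-neighbour $u$. For every nonempty set $A$ of out-neighbours of $v$, it follows that
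$$\delta w(A)>\gamma|A|N.\tag{3}$$

**Lemma 6.** The game is solvable if
$$w\big(B(u,r)\setminus B(S,r)\big)\le\gamma\,w(B(S,r))\quad\text{for all }u\text{ and }0\le r<H.\tag{4}$$

*Proof.* Consider a raise that changes the outcome. If $F=\emptyset$, then $W'=W$ and $N'>N$.

Otherwise $X_0\subseteq B(F,m)\setminus B(S,m)$ and $W\ge w(B(S,m))$. So (4) gives $W'\le(1+\gamma|F|)W$. Lemma 5 and (3) give $N'>(1+\gamma|F|)N$. Hence $N'/W'>N/W$. ∎

### Proof of Theorem 1

**Choosing the seeds.** For each $r<H$, choose $k=\lceil1/\gamma\rceil$ centres greedily, each maximizing the additional power covered by its radius-$r$ ball. Stop early if everything is covered. Any further ball adds no more than each chosen ball added, hence at most $1/k$ of the covered power. Let $S$ contain all these centres. Then (4) holds for $S$ and for every superset of $S$.

Next, add to $S$ any node $u$ that violates
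$$w\{y:\operatorname{dist}(u,y)<\operatorname{dist}(S,y)\}\le\gamma\,w(V),\tag{5}$$
and repeat. Each addition reduces $\sum_yw_y\operatorname{dist}(S,y)\le Hw(V)$ by more than $\gamma w(V)$. There are thus at most $H/\gamma$ additions.

Altogether $|S|\le2H\lceil1/\gamma\rceil=O(\Lambda H^3/\varepsilon)$. Lemma 6 gives solvability. Honest play reaches everyone because the diameter is at most $H$.

**Survival under every order.** Take any profile with the honest outcome, with arbitrary behaviour at unused ranks. We show that every unilateral deviation that changes the outcome strictly hurts the deviator $v$.

Let $M=\tau(v)$. The deviation cannot affect ranks $M$ or higher. Appending Sybils on winning only lowers $N$, so it suffices to consider changes of offers.

Let $A$ be the set of nodes $u$ with $v\in P(u)$ whose offer $v$ lowers. All out-neighbours with $v\notin P(u)$ have rank at least $M$, so $A\ne\emptyset$. Let $A_1=\{u\in A:P(u)=\{v\}\}$. Node $v$ loses referral income from each member of $A$ and gains none elsewhere. Thus $N'<N$ and $N'\le N-\delta w(A_1)$.

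If a node $y$ loses rank, the first node to lose rank on a shortest path from $S$ to $y$ must belong to $A_1$. By (5), $W'\ge(1-\gamma|A_1|)W$. If $A_1=\emptyset$, utility falls because $N'<N$. Otherwise it falls by (3).

Consequently, when a strategy in such a profile is eliminated, substituting the strategy that weakly dominates it preserves the honest outcome. ∎

### A lower bound

**Proposition 7.** For each $L\ge8$ there is a tree with maximum degree $3$, equal powers and diameter $O(L+\log(1/\varepsilon))$ that requires at least $k=\lfloor L/(4\varepsilon)\rfloor$ seeds. This holds for any vouchers with nonnegative rewards depending on the seed, the position and the chain length, provided that:

- the winner receives at least $1$;
- the total payment is at most $1+\varepsilon$;
- honest play is a Nash equilibrium that reaches everyone.

*Proof.* Attach a path of $L$ new nodes to each leaf of a balanced binary tree with $k$ leaves. Then $n<k(L+2)$. With fewer than $k$ seeds, some attached path $v_1,\dots,v_L$ has no seed.

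Let $r(i,l)$ be the expected honest payment to $v_i$ when $v_l$ wins, and put $G_i=\sum_{l>i}r(i,l)$. For $i<L$, consider three deviations by $v_i$.

- Withholding gives $(r(i,i)+G_i)/n\ge r(i,i)/(n-L+i)$. Hence $G_i\ge(L-i)/n$.
- Inserting one Sybil before relaying gives $v_l$ the chain lengths that $v_{l+1}$ has under honest play, and does not increase $W$. Hence $G_i\ge G_i-r(i,i+1)+G_{i+1}$, that is, $r(i,i+1)\ge G_{i+1}$.
- Appending one Sybil on winning gives $r(i,i)\ge r(i,i+1)+r(i+1,i+1)$.

Summing yields
$$r(1,1)\ge1+\frac{(L-1)(L-2)}{2n}>1+\frac{L}{4k}\ge1+\varepsilon,$$
a contradiction. ∎

## 5. Adding commissions

From now on, powers lie in $[1,\kappa]$ and the total payment is at most $2$. The network is either $(b+1)$-regular or a $b$-ary forest. In both cases $|B(v,r)|\le3b^r$.

Consider a raise in one voucher, with the outcome of the other voucher, if any, held fixed. For $y\ne v$ and $i\le M$, let $p_i(y)$ be the probability that $y$'s chain contains a rank-$i$ identity of $v$. Put $D_i=\sum_{y\ne v}w_yp_i(y)$. Commissions from this voucher contribute $\sum_i\beta_iD_i$ to $N$.

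Let $N^\circ$ be the contribution of commissions from the other voucher. All remaining payments contribute at most $C_0=2\kappa(b+2)$. Define
$$g=D'_{m+1}-D_{m+1},\qquad Q=3\kappa b^{m+1}(\beta_m+\beta_{m+1})+C_0+N^\circ.$$

**Lemma 8.** For $m<i\le M$, we have $p_i'\ge p_i$ everywhere and $p_i'=1$ on $X$. In particular, $g\ge w(X_0)$. A raise that changes the outcome is strictly profitable if $F=\emptyset$, or if
$$\delta+\beta_{m+1}g-\beta_mw(X_1)>\frac QW\,w(X_0).\tag{6}$$

*Proof.* The value $p_i(y)$ is an average over the candidates of $y$. A candidate $z\ne v$ contributes $p_i(z)$. The candidate $v$ contributes $1$ if its offer is below $i$, and $0$ otherwise.

By Lemma 5(3), $p_i'=1$ on $X$, and every new candidate of a node outside $X$ contributes $1$. Downward induction on rank gives $p_i'\ge p_i$.

We have $D_i=0$ for $i<m$. A chain that leaves $v$ with offer $m-1$ passes through $F$ and ends in $X_1$, so $D_m\le w(X_1)$. If $F=\emptyset$, then commissions do not fall and $W'=W$, so Lemma 5(4) applies.

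Otherwise put $\Gamma=\sum_{i=m+2}^M\beta_i$. Then
$$N'-N\ge\delta+\Gamma w(X_0)+\beta_{m+1}g-\beta_mw(X_1).$$
Every $D_i$ is at most $W$, and both $D_m$ and $D_{m+1}$ are at most $w(B(v,m+1))$. So $N/W\le\Gamma+Q/W$. Also $0\le W'-W\le w(X_0)$. Thus (6) implies $N'-N>(N/W)(W'-W)$, which says that utility increases. ∎

**Lemma 9 (the local voucher).** Let $b\ge3$ and $\kappa/(b-1)<\theta<1$. Consider a voucher with $t$ seeds, horizon $h$ and
$$\beta_i=\tfrac{\varepsilon}{4}(1-\theta)\theta^i.$$
Suppose $B(S,h)$ induces disjoint trees, one rooted at each seed. Suppose each root has $b$ or $b+1$ children and each other node of depth below $h$ has $b$ children.

There are constants $t_0,c_0>0$, depending only on $b,\kappa,\theta,\varepsilon$, with the following property. If $t\ge t_0$ and the other voucher's commissions sum to at most $c_0\theta^h$, then every raise is firmly dominant.

*Proof.* Assume $F\neq\emptyset$. Each holder obtains this voucher along its unique tree path. So $X$ consists of the complete $b$-ary trees of depth $m$ rooted at $F$, and $X_0$ is their set of leaves. Hence $w(X_1)\le\kappa w(X_0)/(b-1)$.

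Put $\zeta=1-\kappa/(\theta(b-1))>0$. The left side of (6) exceeds $\zeta\beta_{m+1}w(X_0)$. Since $W\ge tb^m$,
$$\frac QW\le\frac{3\kappa b(1+1/\theta)}t\,\beta_{m+1}+\frac{C_0}{tb^m}+c_0\theta^h.$$
We have $b^{-m}\le\theta^m$ and $m<h$. So each term is at most $\zeta\beta_{m+1}/3$ when $t_0$ is large and $c_0$ is small. ∎

**Proof of Theorem 3.** Seed the roots, let $h$ be the depth of the leaves, and take $\delta=\varepsilon/((h+1)(h+2))$. Apply Lemma 9 with no second voucher. The payment is at most $1+\varepsilon/2+\varepsilon/4$. ∎

## 6. Random regular graphs

Let $b=d-1$, and write "whp" for "with probability $1-o(1)$". We use two theorems of Bollobás for fixed $d\ge3$.

- A property that holds whp for a uniform pairing of $dn$ half-edges holds whp for a uniform simple $d$-regular graph [8].
- There is $\iota>0$ such that whp every set $A$ of at most $n/2$ vertices has at least $\iota|A|$ outgoing edges [9]. In particular, the diameter is $O(\log n)$.

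We expose the pairing by breadth-first search. A *collision* is a step that pairs a half-edge with one belonging to an already discovered vertex.

**Lemma 10.** There are constants $c,C>0$, depending only on $d$, with the following property. For any fixed set $S$ of $t\le(\log n)^{O(1)}$ vertices, whp for all $r\ge0$,
$$|B(S,r)|\ge\min(tb^r/2,\ cn),\qquad |V\setminus B(S,r)|\le Cn\Big(\frac n{tb^r}\Big)^c.$$

*Proof.* Let $q_r$ count the unpaired half-edges at level $r$ when the exploration of that level begins. Let $Z_r$ count the collisions during that exploration. Then
$$q_0=dt,\qquad q_r\le dtb^r,\qquad q_{r+1}\ge b(q_r-2Z_r).$$
Hence $q_R/b^R\ge dt-2\sum_{r<R}Z_r/b^r$.

Fix a small constant $c_1>0$. While $tb^r\le c_1n$, each step collides with conditional probability $O(tb^r/n)$. So $Z_r$ is stochastically dominated by a binomial variable with mean $\mu_r=\Theta((tb^r)^2/n)$.

The levels with $tb^r\le n^{2/3}$ contribute $O(tn^{-1/3})$ to the sum in expectation, hence $o(t)$ whp. On all remaining levels with $tb^r\le c_1n$, Chernoff's bound gives $Z_r\le2\mu_r$ whp. These contribute $O(c_1t)$.

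For small $c_1$, we obtain $q_R\ge dtb^R/2$ whenever $tb^R\le c_1n$. This gives the first bound. Beyond that radius, expansion brings the ball to $n/2$ vertices in $O(1)$ steps and then shrinks its complement by a constant factor per step. This gives the second bound. ∎

**Proof of Theorem 2(b).** Take $H=O(\log n)$ at least the diameter. Since $\Lambda\le\kappa(d+1)$, it suffices to verify (4) with $\gamma=\delta/(3\kappa(d+1))=\Theta(\log^{-2}n)$. Let $t\ge6\kappa/\gamma$.

If $3\kappa b^r\le\gamma cn$, then $w(B(u,r))\le\gamma\min(tb^r/2,cn)$, and (4) holds. Otherwise Lemma 10 gives $|B(S,r)|\ge cn$ and
$$w(V\setminus B(S,r))\le\kappa Cn\big(3\kappa/(\gamma ct)\big)^c.$$
This is at most $\gamma cn$ when $t$ is a sufficiently large fixed power of $\log n$. Apply Lemma 6. ∎

For part (a), we must also control competition between different branches leaving the same node. Given a breadth-first tree $T_v$ rooted at $v$, call a vertex *bad* if it is incident to an edge outside $T_v$.

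**Lemma 11.** Fix $\eta>0$. For every sufficiently small constant $\alpha>0$, put $H=\lfloor\log_b(\alpha n)\rfloor$. Then whp every vertex $v$ has a breadth-first tree $T_v$ with the following property. Every subtree $Y$ that contains $v$ and has depth at most $H$ contains at most $\eta|Y|+\ln n$ bad vertices.

*Proof.* Explore all half-edges at vertices within distance $H$ of $v$. Put $\alpha'=3b\alpha\le1/2$. At most $\alpha'n$ vertices are discovered, in at most $d\alpha'n$ steps. Give each discovered vertex an *address*: the sequence of child indices leading to it from $v$.

Fix a set $A$ of $k$ addresses, and count the collisions with an endpoint in $A$. At most $dk$ steps start in $A$, and each collides with conditional probability at most $2\alpha'$. Any other step hits an already discovered vertex of $A$ with conditional probability at most $2k/n$. These conditional probabilities always sum to at most $\mu=4d\alpha'k$.

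The count $Z$ therefore satisfies $\mathbb E\lambda^Z\le e^{(\lambda-1)\mu}$ for $\lambda\ge1$. If every address in $A$ belongs to a bad vertex, then $Z\ge k/2$. Taking $\lambda=k/(2\mu)$, which exceeds $1$ for small $\alpha$, bounds the probability of this by $(8ed\alpha')^{k/2}$.

There are at most $2^{ds}$ rooted address trees with $s$ vertices, and each has $2^s$ subsets. So the probability that some such tree has at least $\eta s$ bad vertices is at most
$$\big(2^{d+1}(8ed\alpha')^{\eta/2}\big)^s\le e^{-2s}$$
for small $\alpha$. Sum over $s\ge\ln n$ and over $v$. Smaller trees satisfy the claim trivially. ∎

## 7. Constantly many seeds: proof of Theorem 2(a)

### The scheme

The hypothesis on $\kappa$ implies $\kappa<b-1$. It also allows us to choose the following constants in order:

1. $\rho$ with $\kappa d/(d-2)<\rho<b$.
2. $\eta=\big((d-2)/d-\kappa/\rho\big)/b>0$.
3. $\xi\in(0,1/8)$ with $\rho^{1/2+3\xi}<b^{1/2-3\xi}$.
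4. $\theta$ with $\max(\kappa/(b-1),\,b^{-\xi})<\theta<1$.
5. $K=24\kappa b$, and $\alpha\le\min(1,c/K)$ small enough for Lemma 11.
6. A sufficiently large integer $t\ge\max(2K,t_0)$.

Put $H=\lfloor\log_b(\alpha n)\rfloor$, $h=\lfloor(1/2-\xi)H\rfloor$ and $\delta=\varepsilon/(2(H+1)(H+2))$. Use two vouchers with this $\delta$ and disjoint seed sets of size $t$.

| Voucher | Seeds | Horizon | Commission $\beta_i$ |
|---|---|---|---|
| Local | $S_\ell$ | $h$ | $\frac\varepsilon4(1-\theta)\theta^i$ |
| Global | $S_g$ | $H$ | $\rho^{\,i-H}b^{-\xi H}$ |

The global commissions sum to $O(b^{-\xi H})$. The total payment is therefore at most $1+3\varepsilon/4+o(1)\le1+\varepsilon$.

Whp the graph satisfies Lemma 11 and the following three properties, none of which depends on the powers.

- **(G1)** The set $B(S_\ell,h)$ induces $t$ disjoint trees. Indeed, its exploration has a collision with probability $O(b^{2h}/n)=o(1)$.
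- **(G2)** We have $\operatorname{dist}(S_\ell,S_g)\ge H-\log_bH$. Indeed, by symmetry, two fixed vertices are within distance $r$ with probability $O(b^r/n)$.
- **(G3)** We have $|B(S_g,m)|\ge Kb^m$ for all $m\le H$, and $|V\setminus B(S_g,H)|\le\varepsilon n/\kappa$. This follows from Lemma 10 for large $t$.

Property (G3) gives the claimed coverage. It remains to prove solvability.

We eliminate local strategies first. Local play does not affect the global outcome. By (G1) and $b^{-\xi H}=o(\theta^h)$, Lemma 9 applies regardless of global play. So all local strategies except the honest one can be deleted, and the local outcome is then fixed.

Now consider a raise in the global voucher with $F\ne\emptyset$. We verify (6). Implicit constants below are independent of $n$, $m$, $v$, the profile and the powers.

### Step 1: raising captures territory

We claim that
$$\beta_{m+1}g-\beta_mw(X_1)\ge\tfrac34\beta_{m+1}w(X_0)-o(\delta).\tag{7}$$

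Let $y\in X$, and let $u\notin F$ be a neighbour of $v$. By (2), $\tau(y)\ge m-\operatorname{dist}(u,y)$, so $\operatorname{dist}(u,y)>\operatorname{dist}(F,y)$. Thus every shortest path from $v$ to $y$ starts through $F$. By Lemma 5(1), $X\cup\{v\}$ is a subtree of $T_v$, and
$$\tau(y)=m-\operatorname{dist}(v,y)\quad\text{for }y\in X.$$

Let $Y$ consist of $v$, the set $F$, and all children in $T_v$ of nodes of $X_1$. This subtree contains $X$ and has depth at most $m+1\le H$. Its number $f$ of bad vertices satisfies
$$f\le\eta(1+d+b|X_1|)+\ln n.$$

Call a child $z$ of a node $y\in X_1$ *usable* if $z\notin X$ and $z$ is not bad. Let $\nu$ be the number of usable children. The nodes of $X_1$ have at least $b(|X_1|-f)$ children, each of which is in $X$, bad, or usable. Therefore
$$\nu+|X_0|\ge(d-2)|X_1|-df.\tag{8}$$

Fix a usable $z$ with parent $y$. Since $z\notin X$,
$$\tau(z)\ge m-\operatorname{dist}(F,z)\ge\tau(y)=m+1-\operatorname{dist}(v,z).$$

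We show that $p_{m+1}(z)=0$. Suppose a chain kept by $z$ leaves $v$ with an offer of at most $m$ and reaches $z$ in $l$ real hops. Then $\tau(z)\le m+1-l$, so its route from $v$ is a shortest path. As $z$ is not bad, that route passes through $y$. This forces $\tau(y)>\tau(z)$, a contradiction.

There are now two cases.

- If $\tau(z)=\tau(y)$, then $y$ becomes a candidate of $z$ after the raise. So $p'_{m+1}(z)\ge1/d$.
- If $\tau(z)>\tau(y)$, then before the raise $z$ offered $y$ at least $\min(m-1,\tau(z)-1)\ge\tau(y)$. So $z\in P(y)$. If $y$ has $j$ such children, then $p_{m+1}(y)\le1-j/d$, whereas $p'_{m+1}(y)=1$.

Each usable child thus contributes at least $1/d$ to $g$, at a node outside $X_0$. No probability decreases, by Lemma 8. Hence $g\ge w(X_0)+\nu/d$. Since $d\ge4$, inequality (8) gives
$$g\ge\tfrac34w(X_0)+\tfrac{d-2}d|X_1|-f.$$

Finally, $\beta_mw(X_1)\le\beta_{m+1}(\kappa/\rho)|X_1|$. By the choice of $\eta$, the terms proportional to $|X_1|$ cancel. The remaining loss is $O(\beta_{m+1}\log n)=O(Hb^{-\xi H})=o(\delta)$. This proves (7).

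### Step 2: the gain pays for the new competitors

By (G3), $W\ge Kb^m$. So the first term of $Q$ contributes at most $\beta_{m+1}/4$ to $Q/W$. Put $R=(C_0+N^\circ)/W$. In view of (7), inequality (6) holds for large $n$ if
$$R\le\beta_{m+1}/2\qquad\text{or}\qquad R\,w(X_0)=o(\delta).\tag{9}$$

Let $i=\min(\operatorname{dist}(S_\ell,v),h)$. Local play is honest, so $W\ge b^h$. Node $v$ earns a local commission of $O(\theta^{h-i})$ from each of $O(b^{h-i})$ nodes. Since $\theta b>1$,
$$R=O(\theta^{h-i}b^{-i}).$$
Also $w(X_0)=O(b^m)$. We distinguish three cases.

**Case 1: $i<(1/2-2\xi)H$.** For large $n$ we have $i<h$, so $i=\operatorname{dist}(S_\ell,v)$. By (G2),
$$m<M\le H-\operatorname{dist}(S_g,v)\le i+\log_bH.$$
Hence $R\,w(X_0)=O(H\theta^{\xi H})=o(\delta)$.

**Case 2: $i\ge(1/2-2\xi)H$ and $m<(1/2-3\xi)H$.** Then $R\,w(X_0)=O(b^{-\xi H})=o(\delta)$.

**Case 3: $i\ge(1/2-2\xi)H$ and $m\ge(1/2-3\xi)H$.** Then
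$$R=O\big(b^{-(1/2-2\xi)H}\big),\qquad\beta_{m+1}\ge\rho^{-(1/2+3\xi)H}\,b^{-\xi H}.$$
By the choice of $\xi$, $R=o(\beta_{m+1})$.

So (9) always holds. The direct referral increment pays for the new competitors in the first two cases, and the commission pays for them in the third. Every raise is firmly dominant, and the game is solvable. ∎

## 8. What remains open

For $d=3$, or for power ratios beyond the threshold in Theorem 2(a), we use polylogarithmically many seeds, and it is open whether a constant number suffices. The constants in Theorems 2(a) and 3 are not optimized. For general networks with bounded $\Lambda$, the optimal exponent of $H$ lies between $1$ and $3$. All three theorems hold for every order of firm elimination, but survival of the honest outcome under every order of unrestricted weak dominance is proved only in Theorem 1.

## References

1. M. Babaioff, S. Dobzinski, S. Oren, A. Zohar. On Bitcoin and red balloons. *ACM EC*, 2012. arXiv:1111.2626.
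2. W. Chen, Y. Wang, D. Yu, L. Zhang. Sybil-proof mechanisms in query incentive networks. *ACM EC*, 2013. arXiv:1304.7432.
3. O. Ersoy, Z. Ren, Z. Erkin, R. L. Lagendijk. Transaction propagation on permissionless blockchains: incentive and routing mechanisms. arXiv:1712.07564.
4. J. Chen, B. Li. Maximal information propagation via lotteries. arXiv:2110.10606.
5. J. Zheng, X. Ge, B. Li, D. Zhao. Sybil-proof mechanism for information propagation with budgets. arXiv:2405.14293.
6. L. M. Marx, J. M. Swinkels. Order independence for iterated weak dominance. *Games and Economic Behavior* 18 (1997), 219–245.
7. K. R. Apt. Uniform proofs of order independence for various strategy elimination procedures. *Contributions to Theoretical Economics* 4 (2004).
8. B. Bollobás. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European Journal of Combinatorics* 1 (1980), 311–316.
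9. B. Bollobás. The isoperimetric number of random regular graphs. *European Journal of Combinatorics* 9 (1988), 241–244.
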